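\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erf}{erf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\begin{document}

\title{Extensive Mpemba Speedup from Collective Relaxation beyond Mean Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent In the Mpemba effect (MpE), the state that starts farther from equilibrium arrives there first. Mean-field theory predicts this effect for spins that share an environment, but it discards the correlations which that environment creates. This paper determines the large-$n$ relaxation of the full state of $n$ interacting spins coupled to both shared and local baths. I prove a limit formula for the many-body trace distance that holds uniformly over all permutation-invariant initial states, including entangled ones. A generic product state thermalizes at time $T_1\ln n/[2(1-\alpha)]$, where $\alpha$ is the shared fraction of the dissipation. A tilted equilibrium state thermalizes at time $T_1\ln n/(\alpha M^2n)$, where $M$ is the bath magnetization. The resulting speedup, $\alpha M^2n/[2(1-\alpha)]$, is the largest possible between macroscopically displaced permutation-invariant states. A speedup of order $n$ also occurs for a population-inverted Gibbs state, for which mean-field theory predicts no MpE.
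\end{abstract}

\maketitle

\section*{Introduction}

Mpemba and Osborne reported in 1969 that a hotter sample of water can start to freeze before a cooler one \cite{Mpemba}. The name Mpemba effect (MpE) is now used whenever two relaxing states exchange their order of distance from equilibrium \cite{Teza,Ares}. Such exchanges have been measured in colloids and trapped ions \cite{Kumar,Shapira,Zhang}. For Markovian dynamics, the usual explanation is a small overlap with the slowest mode \cite{Lu,Klich}, which a unitary or a global spin rotation can arrange \cite{Carollo,Kochsiek,Moroder}, or a symmetry can enforce \cite{Lou}. This criterion concerns the final exponential tail at a fixed system size. It does not give the time a large system needs to thermalize, and crossings at finite times can depend on the chosen distance \cite{Vu}.

A shared environment has been proposed as a microscopic source of fast modes. Das \cite{Das} found, in a mean-field treatment of $n$ spins, an angular mode whose rate grows linearly with $n$, and left the problem with many-body correlations open. Saliba, Pereira and Drumond \cite{Saliba} studied shared and local baths numerically for up to ten spins, and obtained a rate linear in $n$ in a bosonic approximation without local baths. MpE has also been examined within a single Dicke ladder \cite{Santos,Geometry}, where the gain in settling time depends strongly on size and threshold \cite{Geometry}. These works leave open whether the entire state can thermalize at the collective rate. The obstacle is that a shared bath conserves the total spin \cite{Dicke,Latune}. Local baths are needed to equilibrate it, and they act about $\ln n$ times even during one collective relaxation.

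In this work, I answer that question for the model of Ref.~\cite{Das}, without factorization or bosonization. I obtain the limiting trace distance for every permutation-invariant initial state, the fast and slow thermalization times with their sharp constants, and a matching bound on the possible speedup. Several ingredients are known. These are the Dicke-basis rates \cite{Chase,Shammah}, the logarithmic superradiant delay \cite{Gross}, and the use of the total spin as a Markov chain \cite{Basso}. Abrupt convergence, or cutoff, is familiar from classical and quantum Markov chains \cite{Diaconis,Levin,Kastoryano}, and the error-function profile below has the same form as that of the hypercube walk \cite{Diaconis}.

\section*{System}

Consider $n$ spin-$1/2$ particles with total spin $\bm J=\frac12\sum_i\bm\sigma_i$ and Hamiltonian
\begin{equation}
\mathcal H=F(\bm J^2,J_z)+\sum_{i<i'}\kappa_{ii'}\,\bm\sigma_i\cdot\bm\sigma_{i'} .
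\label{eq:H}
\end{equation}
The real function $F$ and the real couplings $\kappa_{ii'}$ are arbitrary and may depend on $n$. The all-to-all Hamiltonian of Ref.~\cite{Das} is a special case. With time measured in units of $T_1$, the master equation of that work reads
\begin{align}
\frac{d\rho}{dt}=\mathcal L\rho={}&-i[\mathcal H,\rho]+\alpha\left(p\,\mathcal D[J_+]+q\,\mathcal D[J_-]+2g\,\mathcal D[J_z]\right)\rho\nonumber\\
&+\gamma\sum_i\left(p\,\mathcal D[\sigma_i^+]+q\,\mathcal D[\sigma_i^-]+\tfrac g2\,\mathcal D[\sigma_i^z]\right)\rho .
\label{eq:L}
\end{align}
Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $p=(1+M)/2$, $q=(1-M)/2$, $g=T_1/T_\phi\ge0$, and $\gamma=1-\alpha$. The bath magnetization $0<M<1$, the shared fraction $0<\alpha<1$, and $g$ are fixed as $n\to\infty$. The steady state is $\rho_{ss}=[(\mathbb I+M\sigma^z)/2]^{\otimes n}$. For fixed $0<\epsilon<1$, define
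\begin{equation}
D(t)=\tfrac12\|\rho(t)-\rho_{ss}\|_1,\qquad \tau_\epsilon=\inf\{t\ge0: D(t)\le\epsilon\}.
\end{equation}
The distance $D$ never increases, and it bounds the deviation from equilibrium of every measurement on the $n$ spins. I call a state \emph{symmetric} if it commutes with all permutations of the spins. Such a state may be entangled and may occupy all total-spin sectors.

Let $j$ and $m$ be the quantum numbers obtained by measuring $\bm J^2$ and $J_z$. Write $P_t(j)$ and $P_{ss}(j)$ for the distributions of $j$ in $\rho(t)$ and $\rho_{ss}$. With $k=j-m$, $\ell=j+m$, and harmonic numbers $H_k=\sum_{a=1}^k1/a$, the slow and fast coordinates are
\begin{equation}
x=\frac{2j-Mn}{\sqrt{n(1-M^2)}},\qquad V=H_k+H_{2j}-H_\ell .
\label{eq:xV}
\end{equation}
A subscript $t$ denotes their random values at time $t$. Below, $O_P(1)$ means bounded in probability, $o_P(1)$ means tending to zero in probability, and $\|\cdot\|_{\TV}$ is the total variation distance.

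\textit{\textbf{Result 1} (slow timescale).} Let $\xi$ be a standard normal variable independent of $x_0$, with law $\mu_\infty$. Let $\mu_t$ be the law of $e^{-\gamma t}x_0+\sqrt{1-e^{-2\gamma t}}\,\xi$. For every $t_0>0$,
\begin{equation}
\lim_{n\to\infty}\ \sup\,\Big|D(t)-\|\mu_t-\mu_\infty\|_{\TV}\Big|=0 ,
\label{eq:R1}
\end{equation}
where the supremum runs over all $t\ge t_0$, all symmetric initial states, and all Hamiltonians \eqref{eq:H}.

The proof is in Appendix~\ref{A:3}. The only memory of the preparation is therefore the distribution of the total spin. In particular, $D(t)\to0$ at a fixed $t>0$ if and only if $x_0$ converges in law to $\xi$, and then $D(t)\to0$ at every $t>0$. Sufficiency holds because Gaussian smoothing turns convergence in law into convergence of densities. Necessity follows from the characteristic function of $\mu_t$.

Now take identical uncorrelated spins with Bloch length $r$ and polar angle $\theta$. The spin component along the Bloch vector is at most $j$ and concentrates at $nr/2$, while $\langle4\bm J^2\rangle=3n+n(n-1)r^2$. Hence $2j_0/n\to r$ in probability, and Eq.~\eqref{eq:R1} gives
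\begin{equation}
D\!\left(\frac{\frac12\ln n+s}{\gamma}\right)\longrightarrow\erf\!\left(\frac{|r-M|\,e^{-s}}{\sqrt{8(1-M^2)}}\right).
\end{equation}
For $r\ne M$ this yields
\begin{equation}
\tau_\epsilon=\frac1\gamma\left[\frac12\ln n+\ln\frac{|r-M|}{\sqrt{8(1-M^2)}\,\erf^{-1}\epsilon}\right]+o(1).
\label{eq:slow}
\end{equation}
Of two such states, the one with the smaller $|r-M|$ thermalizes first, whatever their angles and initial distances. The case $r=M$ requires a finer timescale, set by
\begin{equation}
\Gamma=\alpha M^2n .
\end{equation}

\textit{\textbf{Result 2} (fast timescale).} (a) Suppose the initial states are symmetric, $\|P_0-P_{ss}\|_{\TV}\to0$, and $V_0=v_n+O_P(1)$ for some numbers $v_n$. Then
\begin{equation}
\tau_\epsilon=\frac{v_n+O(1)}{\Gamma}.
\label{eq:R2}
\end{equation}
(b) Call a sequence of initial states \emph{macroscopically displaced} if, for some $\delta>0$, the probability that $|2j_0/n-M|+|2m_0/n-M|\ge\delta$ tends to one. Every such sequence, symmetric or not, satisfies
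\begin{equation}
\tau_\epsilon\ge\frac{\ln n-O(1)}{\Gamma}.
\label{eq:limit}
\end{equation}
The $O(1)$ terms may depend on $\epsilon$ and on the sequence of states, but not on $\mathcal H$.

The proof is in Appendix~\ref{A:4}. Any permutation-invariant unitary commutes with $\bm J^2$, so applying it to $\rho_{ss}$ gives $P_0=P_{ss}$. A global rotation by $\theta$ produces the product state with $r=M$. For $0<\theta<\pi$, the ratios $k_0/n$ and $\ell_0/n$ tend to the positive constants $M(1\mp\cos\theta)/2$, so $v_n=\ln n$. For $\theta=\pi$, $\ell_0$ has a geometric tail, so $v_n=2\ln n$. Thus
\begin{equation}
\tau_\epsilon=\frac{\ln n+O(1)}{\alpha M^2n}\quad(0<\theta<\pi),\qquad
\tau_\epsilon=\frac{2\ln n+O(1)}{\alpha M^2n}\quad(\theta=\pi).
\label{eq:fast}
\end{equation}
Equations~\eqref{eq:slow} and \eqref{eq:fast} cover every nonequilibrium point of the Bloch ball.

To obtain MpE, let $\rho_h$ be the equilibrium state rotated by $0<\theta<\pi$. Form $\rho_c$ from $\rho_h$ by resetting each spin to equilibrium with a fixed probability in $(0,1)$. This channel preserves $\rho_{ss}$. Hence $\rho_h$ starts at least as far from equilibrium as $\rho_c$ in \emph{every} distance that contracts under channels, and strictly farther in relative entropy. The spins of $\rho_c$ have $r<M$, so
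\begin{equation}
\frac{\tau_\epsilon(\rho_c)}{\tau_\epsilon(\rho_h)}=\frac{\alpha M^2}{2(1-\alpha)}\,n\,[1+o(1)] .
\label{eq:speedup}
\end{equation}
At any fixed $t>0$, the distance of $\rho_h$ tends to $0$ while that of $\rho_c$ tends to $1$.

This ratio is optimal, including its constant. Since $|x_0|=O(\sqrt n)$, Result 1 gives $\tau_\epsilon\le(\ln n)/(2\gamma)+O(1)$ for every symmetric state. Together with Eq.~\eqref{eq:limit}, this shows that no pair of macroscopically displaced symmetric states exceeds Eq.~\eqref{eq:speedup}.

\section*{Discussions}

The results confirm the fast angular mode of Ref.~\cite{Das} and show that the whole many-body state can follow it. They also correct the mean-field picture in two ways.

The first concerns the slow mode. For a product initial state and fixed $t>0$, Appendix~\ref{A:3} shows that $k_t=O_P(1)$ and
\begin{equation}
2j_t/n\to r(t)=M+(r-M)e^{-(1-\alpha)t}
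\label{eq:radial}
\end{equation}
in probability. The Bloch vector therefore tends to $(0,0,r(t))$. The radial rate is $(1-\alpha)/T_1$, whereas mean-field theory gives $1/T_1$ for all $\alpha$. The origin of the difference is visible in the exact equation
\begin{equation}
\frac{d\langle J_z\rangle}{dt}=\frac{\gamma Mn}{2}-\langle J_z\rangle+\alpha M\langle J_x^2+J_y^2\rangle ,
\end{equation}
where pair correlations of size $1/n$ contribute to the last term at leading order. At $\alpha=1$ the total spin is conserved, and states with $r\ne M$ never reach $\rho_{ss}$.

The second concerns Gibbs initial states $[(\mathbb I+z\sigma^z)/2]^{\otimes n}$. In mean-field theory they stay on the axis, their distance decays as $|z-M|e^{-t}$, and no two curves cross. In the exact dynamics their thermalization times are ordered by $\big||z|-M\big|$, which is not monotonic on $z<M$. The inverted state $z=-M$, whose temperature is minus that of the bath, beats every state with fixed $|z|\ne M$ by the factor $\alpha M^2n/(4\gamma)$ to leading order.

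The crossing also appears in other metrics. By Eq.~\eqref{eq:radial}, the Euclidean distance of Ref.~\cite{Das} tends to $|r-M|e^{-\gamma t}$. For the relative entropy, note that a symmetric state has entropy $\E\ln d_j+O(\ln n)$, where $d_j$ is the multiplicity of spin $j$. Stirling's formula then gives
\begin{equation}
\frac1nS(\rho(t)\|\rho_{ss})\to\frac{1+r(t)}2\ln\frac{1+r(t)}{1+M}+\frac{1-r(t)}2\ln\frac{1-r(t)}{1-M}.
\end{equation}
Both limits vanish for $\rho_h$ and are positive for $\rho_c$.

The rotation angle needs no tuning, but the extensive speedup does need the correct Bloch length. For $r=M+a/\sqrt n$, Result 1 gives $D(t)\to\erf\big(|a|e^{-\gamma t}/\sqrt{8(1-M^2)}\big)$. A global pulse applied to an equilibrated sample has $a=0$ automatically.

The results are asymptotic in $n$ at fixed $\epsilon$. They do not order the tails as $t\to\infty$ at fixed $n$, where a second crossing can occur \cite{Saliba}. They take Eq.~\eqref{eq:L} as given, which physically requires a bath memory much shorter than $1/\Gamma$. Higher spins, inhomogeneous baths, and upper bounds for nonsymmetric states are not treated.

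\section*{Conclusions}

A partly shared environment produces MpE in the complete quantum state of a spin ensemble. For symmetric preparations, all slow relaxation is carried by the total spin, which follows an Ornstein--Uhlenbeck process with rate $(1-\alpha)/T_1$. A rotated equilibrium state already has the correct total-spin distribution and thermalizes in a time of order $\ln n/n$, while closer states need a time of order $\ln n$. The ratio of these times is independent of the interactions \eqref{eq:H} and of the dephasing, and it is the largest that macroscopically displaced symmetric states can reach.

\appendix

\section{}\label{A:1}

This appendix describes the classical chain followed by $(j,m)$. Throughout, $n$ is large, and the positive constants $c,C$ are independent of $n$, $\mathcal H$, and the initial state.

\textit{Rates.} By Schur--Weyl duality, a symmetric operator has the form $\bigoplus_jX_j\otimes\mathbb I_{d_j}$, with $X_j$ acting on spin $j$. The exchange terms in Eq.~\eqref{eq:H} are combinations of swaps and commute with all such operators. The rest of $\mathcal L$ is permutation covariant. Hence $\mathcal L$ and $\mathcal L^\dagger$ preserve symmetric operators.

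They also commute with rotations about $z$, and the symmetric operators invariant under these rotations are the functions of $(j,m)$. For any initial state, the distribution of $(j,m)$ is therefore that of a Markov chain, whose generator $\G$ does not involve $\mathcal H$. Its rates are those of Refs.~\cite{Chase,Shammah}:
\begin{equation}
\begin{array}{c|c|l}
\Delta j&(\Delta k,\Delta\ell)&\ \text{rate}\\ \hline
0&(-1,+1)&\ \alpha_j\,p\,k(\ell+1)\\
0&(+1,-1)&\ \alpha_j\,q\,\ell(k+1)\\
+1&(0,+2)&\ \gamma a_+\,p\,(\ell+1)(\ell+2)\\
+1&(+2,0)&\ \gamma a_+\,q\,(k+1)(k+2)\\
+1&(+1,+1)&\ 2\gamma g\,a_+(k+1)(\ell+1)\\
-1&(0,-2)&\ \gamma a_-\,q\,\ell(\ell-1)\\
-1&(-2,0)&\ \gamma a_-\,p\,k(k-1)\\
-1&(-1,-1)&\ 2\gamma g\,a_-\,k\ell
\end{array}
\label{eq:rates}
\end{equation}
Here
\begin{equation}
\alpha_j=\alpha+\frac{\gamma(n+2)}{4j(j+1)},\quad a_+=\frac{n/2-j}{(2j+1)(2j+2)},\quad a_-=\frac{n/2+j+1}{2j(2j+1)},
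\end{equation}
and only the jumps with $\Delta j=+1$ occur at $j=0$.

Let $u$ and $d$ be the total rates for $\Delta j=+1$ and $-1$. Substituting $\ell=2j-k$ gives $u+d\le Cn$ and
\begin{equation}
|u-\gamma p(\tfrac n2-j)|+|d-\gamma q(\tfrac n2+j)|\le Cn\frac{k+1}{j+1}.
\label{eq:ud}
\end{equation}
The same bound holds after exchanging $p\leftrightarrow q$ and $k\leftrightarrow\ell$.

\textit{Equilibrium.} Given $j$, the distribution of $k$ in $\rho_{ss}$ is proportional to $(q/p)^k$. With $d_j=\binom n{n/2+j}\frac{2j+1}{n/2+j+1}$,
\begin{equation}
P_{ss}(j)=\binom n{\frac n2+j}p^{\frac n2+j}q^{\frac n2-j}\times\frac{(2j+1)\,p\,[1-(q/p)^{2j+1}]}{(\frac n2+j+1)M}.
\end{equation}
The last factor tends to one uniformly on the window $W=\{|j-Mn/2|\le n^{2/3}\}$. Standard properties of the binomial distribution then give three facts. First, $x$ is asymptotically standard normal. Second, $c_R\le\sqrt n\,P_{ss}(j)\le C$ on $I_R=\{j:|x|\le R\}$. Third, an integer shift of size $o(\sqrt n)$ changes $P_{ss}$ by $o(1)$ in total variation.

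\textit{Drifts.} The jumps that change both $j$ and $k$ have total rate at most $Cn(k+1)/(j+1)$, and they change $H_k$ by at most $C/(k+1)$. The same holds for $\ell$, while $H_{2j}$ changes by at most $C/(j+1)$ at rate at most $Cn$. For each of these three functions, the sum of rate times absolute increment over the $j$-changing jumps is thus at most $Cn/(j+1)$.

Put $\Phi=H_{2j}-H_\ell\in[0,H_n]$. The first two rows of Eq.~\eqref{eq:rates} contribute $-\alpha_j[pk-q(k+1)\one_{\ell>0}]$ to $\G\Phi$, so
\begin{equation}
\G\Phi\le-\alpha Mk+\frac{Cn}{j+1}.
\label{eq:Phi}
\end{equation}
The same two jumps change $V$ by $-(2j+1)/[k(\ell+1)]$ and $(2j+1)/[\ell(k+1)]$. These denominators cancel against the rates. In any region $j\ge c_0n$, with constants now depending on $c_0>0$,
\begin{align}
\G V&=-\alpha_j(2j+1)\left(p\one_{k>0}-q\one_{\ell>0}\right)+O(1),\label{eq:V}\\
\sum\text{rate}\times(\Delta V)^2&\le Cn\left(\frac1{k+1}+\frac1{\ell+1}\right),\qquad|\Delta V|\le C.\label{eq:QV}
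\end{align}

Let $\chi$ satisfy $\chi'>0$ and $|\chi''|\le\lambda\chi'$ almost everywhere, with $\chi'$ locally Lipschitz and $\lambda\le1$. Taylor's formula gives $\G\chi(V)\le\chi'(V)(\G V+C\lambda n)$. For a sufficiently small fixed $\lambda$, therefore,
\begin{equation}
\G\chi(V)\le-cn\,\chi'(V)\qquad(k>0,\ j\ge c_0n).
\label{eq:chi}
\end{equation}
At $k=0$ one has $V=0$. Choosing $\chi(V)=e^{\lambda V}$ thus gives $\G e^{\lambda V}\le-cn\,e^{\lambda V}+Cn$ throughout the region. Since $e^V\ge k+1$, Gr\"onwall's and Markov's inequalities yield
\begin{equation}
\Pr\big(k_t>K,\ j_s\ge c_0n\text{ for all }s\le t\big)\le K^{-\lambda}\left(e^{\lambda V_0-cnt}+C\right)
\label{eq:tight}
\end{equation}
for any starting point.

\section{}\label{A:2}

This appendix bounds the quantum distance, with all coherences included, in terms of the classical chain.

\textit{Lemma.} Fix $R$ and $K$. For any symmetric initial state and any $T\ge w>0$, there are a time $t\in[T-w,T]$ and numbers $\varphi_j\in[0,1]$, $j\in I_R$, such that
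\begin{equation}
\sum_{j,\,j-1\in I_R}(\varphi_j-\varphi_{j-1})^2\le\frac{C_{R,K}}{w\sqrt n}
\label{eq:smooth}
\end{equation}
and
\begin{align}
D(T)\le{}&\sum_{j\in I_R}[P_{ss}(j)-P_t(j)]\varphi_j+\frac{C_{R,K}}{\sqrt{nw}}\nonumber\\
&+2\sqrt{\Pr(k_t>K)}+2(q/p)^{K/2}+P_{ss}(|x|>R).
\label{eq:lemma}
\end{align}

\textit{Proof.} Let $X(0)$ project on the positive part of $\rho_{ss}-\rho(T)$, and put $X(s)=e^{s\mathcal L^\dagger}X(0)$. This operator is symmetric, $0\le X(s)\le1$, and
\begin{equation}
D(T)=\Tr X(s)[\rho_{ss}-\rho(T-s)].
\label{eq:dual}
\end{equation}
Let $L_a$ run over the jump operators of Eq.~\eqref{eq:L}, including their rates. For Hermitian $X$, Lindblad's identity \cite{Lindblad} reads $\mathcal L^\dagger(X^2)-\{X,\mathcal L^\dagger X\}=\sum_a[L_a,X]^\dagger[L_a,X]$. Because $\rho_{ss}$ is stationary,
\begin{equation}
-\frac d{ds}\Tr\rho_{ss}X(s)^2=\mathcal E(s)\equiv\sum_a\Tr\rho_{ss}[L_a,X(s)]^\dagger[L_a,X(s)].
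\end{equation}
The Hamiltonian has dropped out. Since $\int_0^w\mathcal E\,ds\le1$, some $s\in[0,w]$ has $\mathcal E(s)\le1/w$. Fix this $s$, and set $t=T-s$ and $X=X(s)$.

Write $X_j(k,k')$ for the entries of the spin-$j$ block, and let $\Pi$ project on $k\le K$. Define $h_j=X_j(0,0)$ and $\eta_j=\|\Pi(X_j-h_j)\Pi\|$. With $b_k=\sqrt{k(2j+1-k)}$,
\begin{equation}
[J_+,X_j](k-1,k')=b_kX_j(k,k')-b_{k'}X_j(k-1,k'-1).
\end{equation}
For $j\in I_R$, $1\le k\le K$ and $0\le k'\le k$, one has $b_{k'}\le b_k$, $b_k^2\ge cn$, and $b_0=0$. Iterate this relation along each diagonal and use Hermiticity. Every entry of $\Pi(X_j-h_j)\Pi$ is then bounded by $Cn^{-1/2}$ times a sum of at most $K$ absolute entries of $[J_+,X_j]\Pi$. Each level $k\le K$ has conditional equilibrium weight at least $M(q/p)^K$. The $J_+$ term of $\mathcal E$ therefore gives
\begin{equation}
\sum_{j\in I_R}P_{ss}(j)\,\eta_j^2\le\frac{C_K}{nw}.
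\label{eq:eta}
\end{equation}

Next let $Q_j$ project on total spin $j$ and $m=j$. Since $X$ preserves $j$ and $\sigma_i^-$ lowers $m$ by one,
\begin{equation}
Q_{j-1}[\sigma_i^-,X]Q_j=(h_j-h_{j-1})\,Q_{j-1}\sigma_i^-Q_j .
\end{equation}
The corresponding rate in Eq.~\eqref{eq:rates} is $\gamma qa_-\,2j(2j-1)\ge cn$. The $\sigma_i^-$ terms of $\mathcal E$ thus give
\begin{equation}
\sum_{j\in I_R}P_{ss}(j)(h_j-h_{j-1})^2\le\frac C{nw}.
\label{eq:h}
\end{equation}
Set $\varphi_j=\max(h_j-\eta_j,0)$. Equations~\eqref{eq:eta} and \eqref{eq:h}, with $P_{ss}(j)\ge c_R/\sqrt n$, prove Eq.~\eqref{eq:smooth}.

Finally, $\|X_j-h_j\|\le1$. For any state $\varrho$ of spin $j$, the Cauchy--Schwarz inequality gives $|\Tr\varrho X_j-h_j|\le\eta_j+2\sqrt\beta$, where $\beta=\Tr\varrho(1-\Pi)$. Since $X_j\ge0$,
\begin{equation}
\varphi_j-2\sqrt\beta\le\Tr\varrho X_j\le\varphi_j+2\eta_j+2\sqrt\beta .
\end{equation}
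In Eq.~\eqref{eq:dual}, use the lower bound for the blocks of $\rho(t)$ in $I_R$ and the upper bound for those of $\rho_{ss}$. Use $0\le X_j\le1$ outside $I_R$. Summing over $j$, with Jensen's inequality and Eq.~\eqref{eq:eta}, proves Eq.~\eqref{eq:lemma}. \hfill$\square$

\section{}\label{A:3}

This appendix proves Result 1. Put $T_*=(\ln n)/\gamma$. For $t\ge T_*$ one has $|x_0|e^{-\gamma t}\le C/\sqrt n$, so $\|\mu_t-\mu_\infty\|_{\TV}\to0$ uniformly. As $D$ never increases, it suffices to treat $t\le T_*$. In the first three steps the chain starts from an arbitrary point, and all estimates are uniform in that point.

\textit{Step 1: the chain spends little time at small $j$.} The variable $m$ increases by one at rate $\alpha pk(\ell+1)+\gamma p(n/2-m)$. It decreases by one at rate $\alpha q\ell(k+1)+\gamma q(n/2+m)$. The difference of these rates is $\alpha M(k\ell+j)+\gamma Mn/2-m$, and their sum is at most $C(k\ell+n)$.

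Let $\psi(m)=\arctan(m/b)$ with $\sqrt n\le b\le n^{3/4}$. Since $|\psi''|\le\psi'/b$,
\begin{equation}
\G\psi\ge\psi'(m)\left(\frac{\gamma Mn}4-m\right)\ge\frac{cn}b\one_{j\le b}-C .
\end{equation}
The last step uses $|m|\le j$ and $|m|\psi'(m)\le1$. Dynkin's formula gives
\begin{equation}
\E\int_0^{T_*}\one_{j\le b}\,ds\le\frac{Cb\ln n}n .
\end{equation}
Splitting at $b=\sqrt n$ yields $\E\int_0^{T_*}n/(j+1)\,ds\le C\sqrt n\ln n$. By Eq.~\eqref{eq:Phi}, $\E\int_0^{T_*}k\,ds\le C\sqrt n\ln n$ as well. Splitting at $b=n^{3/4}$, and using $k+1\le2(j+1)$, then gives
\begin{equation}
\E\int_0^{T_*}n\,\frac{k+1}{j+1}\,ds\le Cn^{3/4}\ln n .
\label{eq:rough}
\end{equation}
On a time interval of fixed length, the same argument gives $Cn^{3/4}$.

\textit{Step 2: the mean motion.} Let $y=j-Mn/2$. By Eq.~\eqref{eq:ud}, $\G y=-\gamma y+\omega$ with $|\omega|\le Cn(k+1)/(j+1)$. Hence
\begin{equation}
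y_t=y_0e^{-\gamma t}+Z_t+\int_0^te^{-\gamma(t-s)}\omega_s\,ds,\qquad Z_t=\int_0^te^{-\gamma(t-s)}dN_s ,
\label{eq:y}
\end{equation}
where $N$ is a martingale with unit jumps and variance rate $u+d\le Cn$. One has $\E Z_t^2\le Cn$ and, by partial integration, $\sup|Z|\le2\sup|N|$. Doob's inequality and Eq.~\eqref{eq:rough} give
\begin{equation}
\sup_{t\le T_*}|y_t-y_0e^{-\gamma t}|=o_P(n),
\label{eq:LLN}
\end{equation}
which proves Eq.~\eqref{eq:radial}.

Set $t_1=0$ if $j_0\ge Mn/4$, and $t_1=t_0/4$ otherwise. By Eq.~\eqref{eq:LLN}, with probability tending to one, $j_t\ge c_0n$ on $[t_1,T_*]$ for some $c_0$ depending on $t_0$. Apply Eq.~\eqref{eq:tight} from time $t_1$, using $V\le2H_n$. This gives
\begin{equation}
\Pr(k_t>K)\le CK^{-\lambda}+o(1),\qquad t_0/2\le t\le T_* .
\label{eq:ktight}
\end{equation}

Equation~\eqref{eq:Phi}, stopped when $j<c_0n$, gives $\int_{t_1}^{T_*}|\omega_s|ds=O_P(\ln n)$. If $t_1>0$, the interval $[0,t_1]$ contributes $e^{-\gamma t}O_P(n^{3/4})$ to Eq.~\eqref{eq:y}, and in that case $|y_0|\ge Mn/4$. In both cases,
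\begin{equation}
y_t=y_0e^{-\gamma t}[1+o_P(1)]+Z_t+o_P(\sqrt n),\qquad t_0/2\le t\le T_* .
\label{eq:fine}
\end{equation}

\textit{Step 3: the fluctuations.} Take any sequence of starting points and times $t\in[t_0/2,T_*]$. Pass to a subsequence along which $e^{-\gamma t}$ converges and $x_0e^{-\gamma t}$ has a limit in $[-\infty,\infty]$. If that limit is infinite, Eq.~\eqref{eq:fine} gives $|x_t|\to\infty$ in probability.

Otherwise $|y_0|e^{-\gamma t}=O(\sqrt n)$. By Eq.~\eqref{eq:ud},
\begin{equation}
u+d=\tfrac12\gamma n(1-M^2)-\gamma My+O\!\left(n\tfrac{k+1}{j+1}\right).
\end{equation}
Equation~\eqref{eq:LLN} gives $\int_0^te^{-2\gamma(t-s)}|y_s|ds\le|y_0|e^{-\gamma t}/\gamma+o_P(n)=o_P(n)$. Together with Eq.~\eqref{eq:rough}, this implies
\begin{equation}
\int_0^te^{-2\gamma(t-s)}(u+d)\,ds=\frac n4(1-M^2)(1-e^{-2\gamma t})+o_P(n).
\end{equation}

The martingale central limit theorem \cite{Liptser} states that if the jumps tend uniformly to zero and the terminal predictable variance tends in probability to a constant, then the terminal value is asymptotically normal with that variance. Apply it to $t'\mapsto n^{-1/2}\int_0^{t'}e^{-\gamma(t-s)}dN_s$ on $[0,t]$. It shows that $x_t$ and $\mu_t$ have the same Gaussian limit. Since the sequence was arbitrary,
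\begin{equation}
\Pr(x_t\in\mathcal I)-\mu_t(\mathcal I)\to0
\label{eq:weak}
\end{equation}
uniformly over intervals $\mathcal I\subset[-R,R]$, times $t\in[t_0/2,T_*]$, and starting points. By linearity it holds uniformly over initial distributions. Approximation by step functions extends it to any bounded equicontinuous family of test functions on $[-R,R]$.

\textit{Step 4: the trace distance.} Let $f_t$ be the density of $\mu_t$. For $t\ge t_0/2$ it is a mixture of Gaussians with variance bounded below. On $|x|\le R$ it is therefore Lipschitz in both $x$ and $t$, with a constant $C_R$ independent of the initial state.

Let $T\in[t_0,T_*]$ and apply the Lemma with a fixed $w\le t_0/2$. Equation~\eqref{eq:smooth} gives $|\varphi_j-\varphi_{j'}|^2\le C_{R,K}|x-x'|/w$, so the test functions are equicontinuous. By Eq.~\eqref{eq:weak}, the sum in Eq.~\eqref{eq:lemma} is at most
\begin{equation}
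\int_{-R}^R(f_\infty-f_t)_+\,dx+o(1)\le\|\mu_T-\mu_\infty\|_{\TV}+C_Rw+o(1).
\end{equation}
Use Eq.~\eqref{eq:ktight}, and take $n\to\infty$, $K\to\infty$, $w\to0$, and $R\to\infty$, in that order. This proves the upper bound in Eq.~\eqref{eq:R1}.

For the lower bound, use the observable equal to $\min\{1,(f_\infty-f_T)_+/\delta\}$ on $|x|\le R$ and zero elsewhere. It lies between $0$ and $1$ and is uniformly Lipschitz on $[-R,R]$. Equation~\eqref{eq:weak} gives
\begin{equation}
D(T)\ge\|\mu_T-\mu_\infty\|_{\TV}-\mu_\infty(|x|>R)-2R\delta-o(1).
\end{equation}
Taking $\delta\to0$ and then $R\to\infty$ completes the proof. \hfill$\square$

\section{}\label{A:4}

This appendix proves Result 2. Put $\bar t=3\ln n/\Gamma$. Since $u+d\le Cn$, the total spin makes $O_P(\ln n)$ jumps before $\bar t$. Call a starting point \emph{central} if $|j_0-Mn/2|\le n^{2/3}/2$. From such a point the chain stays in $W$ until $\bar t$ with probability $1-o(1)$, and expectations below are stopped at the exit from $W$. In $W$,
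\begin{equation}
\alpha_j(2j+1)M=\Gamma+O(n^{2/3}),\qquad V=\ln n+\ln\frac{k+1}{\ell+1}+O(1).
\label{eq:inW}
\end{equation}

\textit{Step 1: $V$ decreases linearly.} Start from a central point, and let $\zeta$ be the first time that $k=0$. Apply Eq.~\eqref{eq:chi} with $\chi'(v)=e^{-\lambda|v-v_*|}$. The range of $\chi$ has length $2/\lambda$, so for every $v_*$,
\begin{equation}
n\,\E\int_0^{\zeta\wedge\bar t}e^{-\lambda|V_s-v_*|}ds\le C .
\end{equation}
Treating $k\le\ell$ and $k>\ell$ separately in Eq.~\eqref{eq:inW} gives
\begin{equation}
\frac1{k+1}+\frac1{\ell+1}\le C\left(e^{-V}+e^{-|V-2\ln n|}\right).
\end{equation}
Taking $v_*=0$ and $v_*=2\ln n$, the expected time integral of Eq.~\eqref{eq:QV} up to $\zeta\wedge\bar t$ is bounded. So is that of $n\one_{\ell=0}$. Before $\zeta$, Eq.~\eqref{eq:V} reads $\G V=-\Gamma+O(n^{2/3})+O(n)\one_{\ell=0}$, and $n^{2/3}\bar t\to0$. Doob's inequality now gives
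\begin{equation}
\E\sup_{t\le\zeta\wedge\bar t}|V_t-V_0+\Gamma t|\le C .
\label{eq:linear}
\end{equation}
Because $0\le V\le2\ln n+O(1)$, it follows that $\zeta<\bar t$ with probability $1-o(1)$, and
\begin{equation}
\Gamma\zeta=V_0+O_P(1).
\label{eq:zeta}
\end{equation}

\textit{Step 2: lower bounds.} Consider the event
\begin{equation}
\mathcal S=\{V\le A/2,\ |j-Mn/2|\le n^{2/3}/4\}.
\end{equation}
Since $V\le2H_k$, its equilibrium probability tends to one as $n\to\infty$ and then $A\to\infty$. From a noncentral point, the chain reaches $\mathcal S$ before $\bar t$ with probability $o(1)$. From a central point with $V_0\ge v-A/4$, Eq.~\eqref{eq:linear} bounds the probability of $\mathcal S$ at time $(v-A)/\Gamma$ by $C/A+o(1)$.

In case (a), take $v=v_n$. In case (b), take $v=\ln n$; here a central displaced point has $k_0\ge\delta n/4$, so $V_0\ge H_{k_0}\ge\ln n-O(1)$. In both cases $D((v-A)/\Gamma)>\epsilon$ for a large fixed $A$ and all large $n$, unless $v<A$, when the bound is trivial. This proves Eq.~\eqref{eq:limit} and the lower bound in Eq.~\eqref{eq:R2}. Only the classical chain was used, so symmetry was not needed.

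\textit{Step 3: $j$ stays near its equilibrium distribution.} Assume the hypotheses of (a), so that the starting point is central with probability $1-o(1)$. Put $s_n=(v_n-\ln n)/\Gamma$ and define the deterministic rates
\begin{equation}
(\bar u,\bar d)=\begin{cases}\gamma n\,(q^2,p^2),&s<s_n,\\ \gamma n\,(pq,pq),&s\ge s_n.\end{cases}
\end{equation}
Let $\nu_s=\ell_s$ for $s<s_n$ and $\nu_s=k_s$ for $s\ge s_n$. Equation~\eqref{eq:ud} and its mirror image give $|u-\bar u|+|d-\bar d|\le C(n^{2/3}+\nu_s)$.

Uniformly for $s\le\zeta$, Eqs.~\eqref{eq:inW} and \eqref{eq:linear} give
\begin{equation}
\ln\frac{k_s+1}{\ell_s+1}=\Gamma(s_n-s)+O_P(1),\qquad\text{so}\qquad \nu_s\le ne^{-\Gamma|s-s_n|}O_P(1).
\end{equation}
Thus $\int_0^\zeta\nu_s\,ds=O_P(1)$. By Eq.~\eqref{eq:zeta}, $\zeta>s_n$ with probability $1-o(1)$. Since $\Phi_\zeta=0$, Eq.~\eqref{eq:Phi} gives $\E\int_{\zeta\wedge\bar t}^{\bar t}k_s\,ds\le C\bar t$. Altogether,
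\begin{equation}
\int_0^{\bar t}\left(|u-\bar u|+|d-\bar d|\right)ds=O_P(1).
\label{eq:mismatch}
\end{equation}

Realize the changes of $j$ with two independent unit-intensity Poisson point processes in the quadrant $s,z\ge0$, independent of the starting point. A point $(s,z)$ of the first raises $j$ if $z\le u$, and a point of the second lowers it if $z\le d$. The jump types and the $j$-conserving jumps use independent randomness. Let $Y$ start at $j_0$ and use the same points with thresholds $\bar u,\bar d$.

The number of points used by only one of $j$ and $Y$ has the integral in Eq.~\eqref{eq:mismatch} as its compensator. Stopping when that integral reaches a large constant, and applying Markov's inequality, gives
\begin{equation}
\sup_{t\le\bar t}|j_t-Y_t|=O_P(1).
\label{eq:couple}
\end{equation}
The increment $Y_t-j_0$ is independent of $j_0$ and has mean absolute value $O(\ln n)$. By the shift property in Appendix~\ref{A:1}, the law of $Y_t$ is within $o(1)$ of $P_{ss}$ in total variation, uniformly for $t\le\bar t$.

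\textit{Step 4: upper bound.} Apply the Lemma with $w=B/n$ and $T=(v_n+A)/\Gamma+w$, for constants $A$ and $B$. Then $T\le\bar t$ for large $n$. Restarting Eq.~\eqref{eq:tight} at $\zeta$, where $V=0$, gives for all $t\in[T-w,T]$
\begin{equation}
\Pr(k_t>K)\le\Pr(\Gamma\zeta>v_n+A)+CK^{-\lambda}+o(1).
\end{equation}

Extend $\varphi$ by zero outside $I_R$ and fix an integer $L$. Sites within $L$ of the boundary of $I_R$ have equilibrium probability $o(1)$. Comparing $j_t$ with $Y_t$, and using $P_{ss}(j)\le C/\sqrt n$,
\begin{align}
\sum_j[P_{ss}(j)-P_t(j)]\varphi_j&\le\Pr(|j_t-Y_t|>L)+\frac{CL}{\sqrt n}\sum_{j,\,j-1\in I_R}|\varphi_j-\varphi_{j-1}|+o(1)\nonumber\\
&\le\Pr(|j_t-Y_t|>L)+\frac{C_{R,K}L}{\sqrt B}+o(1).
\end{align}
The second line follows from Eq.~\eqref{eq:smooth} and the Cauchy--Schwarz inequality, since $I_R$ has $O(R\sqrt n)$ sites.

Insert these two estimates into Eq.~\eqref{eq:lemma}. By Eqs.~\eqref{eq:zeta} and \eqref{eq:couple}, one can choose $R,K,L,A$, independently of $B$, so that the terms not containing $B$ sum to less than $\epsilon/2$ for large $n$. Then choose $B$ with $C_{R,K}(L+1)/\sqrt B<\epsilon/2$. This gives $D(T)\le\epsilon$, that is,
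\begin{equation}
\tau_\epsilon\le\frac{v_n+A+\alpha M^2B}{\Gamma},
\end{equation}
which completes the proof. \hfill$\square$

\end{document}
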